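\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\by}{\boldsymbol y}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1: #2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\allowdisplaybreaks[2]

\title{Coefficientwise Hankel-total positivity in the shape parameters of the Schl\"afli--Gessel--Seo polynomials}
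\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sokal conjectured that the Schl\"afli--Gessel--Seo polynomials $P_n(x;a,b)$ are coefficientwise Hankel-totally positive jointly in $x,a,b$, and that their cumulants $c_n(a,b)=\prod_{h=1}^n(ha+(n+1-h)b)$ are so jointly in $a,b$. Zhu's cumulant lifting gives positivity in $x$ when $a,b$ are fixed numbers. We develop an analytic method that keeps the shape parameters $a,b$ as indeterminates. We prove the second conjecture for all but finitely many minors, and in particular for every minor of sufficiently large order. We prove the statement of the first conjecture, for all minors and in all three variables, after any sufficiently large shift of the cumulants. Without a shift, we prove it for the powers of $x$ up to a fixed fraction of the degree of the minor. These results follow from one theorem: if a nonzero form of degree $N$ in $k\le N/C_0$ variables is nonnegative on the positive orthant, then replacing each power $X^n$ by $c_n(a,b)$ produces a polynomial with positive coefficients.
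\end{abstract}

\tableofcontents

\section{Introduction}

A sequence of polynomials is coefficientwise Hankel-totally positive if all minors of its Hankel matrix have nonnegative coefficients. The standard proofs of this property use branched continued fractions \cite{PSZ} or totally positive production matrices \cite{Sokal,Zhu24}. Zhu \cite{Zhu26} recently added a probabilistic method. It proves positivity in variables that act as intensities of a L\'evy process, while the parameters that shape the jump measure must be fixed numbers. The closing section of \cite{Zhu26} asks for positivity in those parameters too. In this paper we study that question for the Schl\"afli--Gessel--Seo polynomials.

\subsection{Labeled trees and Sokal's conjecture}

Put $P_0=1$, $c_0=1$ and, for $n\ge1$,
\begin{equation}\label{eq:def}
\begin{aligned}
 P_n(x;a,b)&=x\prod_{h=1}^{n-1}\bigl(x+ha+(n-h)b\bigr),\\
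 c_n(a,b)&=\prod_{h=1}^{n}\bigl(ha+(n+1-h)b\bigr).
\end{aligned}
\end{equation}
The polynomial $P_n$ counts rooted forests by components and proper vertices \cite{GS}. The polynomial $c_n=[x]P_{n+1}$ counts rooted trees on $n+1$ labeled vertices by ascending and descending edges \cite{ER,GS}. Let $G$ be the compositional inverse of $g(u)=(e^{-bu}-e^{-au})/(a-b)$. Then \cite[Section~6.1]{Sokal}
\begin{equation}\label{eq:egf}
 \sum_{n\ge0}P_n\frac{t^n}{n!}=e^{xG(t)},\qquad
 G(t)=\sum_{n\ge1}c_{n-1}\frac{t^n}{n!}.
\end{equation}

\begin{conjecture}[Sokal {\cite[Conjecture~6.1(b),(c)]{Sokal}}]\label{conj}
\leavevmode
\begin{enumerate}
\item $(P_n)_{n\ge0}$ is coefficientwise Hankel-totally positive jointly in $x,a,b$.
\item $(c_n)_{n\ge0}$ is coefficientwise Hankel-totally positive jointly in $a,b$.
\end{enumerate}
\end{conjecture}

The closest earlier result is the following.

\begin{theorem}[Zhu {\cite[Section~8.1]{Zhu26}}]
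For fixed real $a,b\ge0$, the sequence $(c_n)$ is a Stieltjes moment sequence, and $(P_n)$ is coefficientwise Hankel-totally positive in $x$.
\end{theorem}

This gives no information on the coefficients in $a$ and $b$. The \emph{weight} of the Hankel minor with rows $i_1<\dots<i_r$ and columns $j_1<\dots<j_r$ is $N=\sum_hi_h+\sum_hj_h$. Note that $N\ge r(r-1)$. In the next two statements, $C_0$ is the absolute constant of Theorem~\ref{thm:forms} below.

\begin{theorem}[Hankel minors of the tree polynomials]\label{thm:trees}
If a Hankel minor of $(c_n(a,b))_{n\ge0}$ has order $r$ and weight $N\ge C_0r$, then all its $N+1$ coefficients are positive. Consequently:
\begin{enumerate}
\item Conjecture~\ref{conj}\textup{(ii)} holds for every minor of order at least $C_0+1$, and for all but finitely many minors altogether.
\item For each integer $p\ge C_0$, the sequence $(c_{n+p})_{n\ge0}$ is coefficientwise Hankel-totally positive jointly in $a,b$.
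\end{enumerate}
\end{theorem}

\subsection{A cumulant lifting that retains the shape parameters}

Fix an integer $p\ge0$ and real Stieltjes moment sequences $(s^{(\ell)}_n)_{n\ge0}$, $1\le\ell\le m$. Define $M_n=M_n(\by;a,b)$ by
\begin{equation}\label{eq:lift}
 \sum_{n\ge0}M_n\frac{t^n}{n!}
 =\exp\Bigl(\sum_{\ell=1}^my_\ell\sum_{n\ge1}s^{(\ell)}_{n-1}\,c_{n+p-1}(a,b)\frac{t^n}{n!}\Bigr).
\end{equation}
With one color and $s_n=1$, the polynomial $M_n$ counts forests on $[n]$ in which every tree receives $p$ extra vertices. If also $p=0$, then $M_n=P_n$.

\begin{theorem}[Joint lifting]\label{thm:joint}
\leavevmode
\begin{enumerate}
\item If $p\ge C_0$, then $(M_n)_{n\ge0}$ is coefficientwise Hankel-totally positive jointly in $y_1,\dots,y_m,a,b$.
\item In every Hankel minor of $(P_n(x;a,b))_{n\ge0}$ of weight $N$, the coefficient of $x^k$ lies in $\R_{\ge0}[a,b]$ for all $k\le N/(C_0+1)$.
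\end{enumerate}
\end{theorem}

Both theorems come from a statement in which no determinant appears. Define a linear map $\Lambda:\R[X_1,\dots,X_k]\to\R[a,b]$ by
\begin{equation}
 \Lambda(X_1^{n_1}\cdots X_k^{n_k})=c_{n_1}(a,b)\cdots c_{n_k}(a,b).
\end{equation}
A \emph{nonnegative form} is a real homogeneous polynomial that takes nonnegative values on $[0,\infty)^k$.

\begin{theorem}[From nonnegative values to positive coefficients]\label{thm:forms}
There is an absolute constant $C_0\ge1$ with the following property. If $F\ne0$ is a nonnegative form of degree $N$ in $k\ge1$ variables and $N\ge C_0k$, then
\[
 [a^{N-j}b^j]\,\Lambda(F)>0\qquad(0\le j\le N).
\]
\end{theorem}

Some restriction on $k$ is necessary, as we show in Section~\ref{sec:remarks}. We do not prove Conjecture~\ref{conj} in full. We have not computed $C_0$, so finitely many minors in part (ii) are undecided. In part (i), the high powers of $x$ remain open.

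Saddle-point proofs of eventual positivity of coefficients are known for large powers of a fixed polynomial; see De~Angelis \cite{DeA}, Bergweiler and Eremenko \cite{BE}, and Michelen and Sahasrabudhe \cite{MS}. We borrow this idea. Here, however, $F$ is arbitrary and the number of variables is unbounded, so we have no asymptotic formula for $\Lambda(F)$. We instead write $\Lambda(F)$ as an integral of $F$ and choose a separate saddle point at each point of the domain of integration. Homogeneity lets us pull out a factor $\rho(b)^N$, which outweighs the remaining dependence on $b$.

\subsection{Notation and concepts}

We write $\bX=(X_1,\dots,X_k)$ and $|\bX|=X_1+\dots+X_k$. Integrals in $\bX$ run over $(0,\infty)^k$ unless a domain is shown. For a nonnegative form, $\|F\|$ is its maximum on the simplex $|\bX|=1$, $\bX\ge0$. The symbol $(k)_N$ is the rising factorial, and $C$ is a positive constant that may change between occurrences. Logarithms and powers take their principal values. A holomorphic function is called \emph{real} if it is real at real arguments.

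\subsection{Organization of the paper}

Section~\ref{sec:deduce} deduces Theorems~\ref{thm:trees} and~\ref{thm:joint} from Theorem~\ref{thm:forms}. Section~\ref{sec:tools} collects the common tools, including two families of densities for $c_n$. Section~\ref{sec:bounds} bounds $\Lambda(F)$ at complex shape parameters. Section~\ref{sec:proof} proves Theorem~\ref{thm:forms}, and Section~\ref{sec:remarks} discusses what remains.

\section{Proof of the Hankel positivity theorems}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Expanding the determinants gives
\[
 \det[c_{i_h+j_l}]_{h,l=1}^r=\frac1{r!}\Lambda(F),\qquad
 F=\det[X_l^{i_h}]_{h,l=1}^r\,\det[X_l^{j_h}]_{h,l=1}^r .
\]
Each factor of $F$ is the Vandermonde determinant times a Schur polynomial. Thus $F$ is a nonzero nonnegative form of degree $N$ in $r$ variables, and Theorem~\ref{thm:forms} applies when $N\ge C_0r$. If $N<C_0r$, then $r<C_0+1$ because $N\ge r(r-1)$. Only finitely many minors satisfy both inequalities, which proves (i). A minor of order $r$ of $(c_{n+p})$ is a minor of $(c_n)$ of weight at least $pr$, which proves (ii).
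\end{proof}

For the second theorem we use Zhu's lifting in the following form.

\begin{lemma}[Zhu {\cite[Theorem~1.7]{Zhu26}}]\label{lem:zhu}
Suppose that $(\kappa^{(h)}_{n+1})_{n\ge0}$ is a real Stieltjes moment sequence for $1\le h\le k$. Then the coefficients of $t^n/n!$ in
$\exp\bigl(\sum_hz_h\sum_{n\ge1}\kappa_n^{(h)}t^n/n!\bigr)$
are coefficientwise Hankel-totally positive in $z_1,\dots,z_k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Fix a minor of weight $N$. It is a polynomial $\mathcal H(\kappa_1,\kappa_2,\dots)$ in the cumulants, homogeneous of weight $N$ when $\kappa_n$ has weight $n$. Its constant term is $0$ or $1$, and its degree is at most $N$. Fix a monomial $\by^{\boldsymbol\alpha}=y_{\ell_1}\cdots y_{\ell_k}$ with $1\le k\le N$, and put
\[
 F(\bX)=[z_1\cdots z_k]\;\mathcal H\Big|_{\kappa_n=\sum_hz_hs^{(\ell_h)}_{n-1}X_h^{n-1}} .
\]
This is a form of degree $N-k$. For $X_h\ge0$, the sequence $(s_n^{(\ell_h)}X_h^n)_{n\ge0}$ is Stieltjes. Hence $F$ is a nonnegative form by Lemma~\ref{lem:zhu}.

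The coefficient of $z_1\cdots z_k$ is linear in each of the $k$ cumulant sequences. By polarization, the coefficient of $\by^{\boldsymbol\alpha}$ in our minor of $(M_n)$ is therefore
\[
 \frac1{\boldsymbol\alpha!}\,\Lambda\bigl(X_1^p\cdots X_k^p\,F\bigr).
\]
By Theorem~\ref{thm:forms}, it has nonnegative coefficients if $N-k+pk\ge C_0k$. This holds for all $k\le N$ when $p\ge C_0$, and for $k\le N/(C_0+1)$ when $p=0$.
\end{proof}

\section{Common tools}\label{sec:tools}

\subsection{Nonnegative forms and a saddle-point lemma}

The first lemma contains two classical types of inequality. Part (ii) is an instance of the Bernstein--Walsh inequality for a simplex; compare \cite{Baran}.

\begin{lemma}[Size of a nonnegative form]\label{lem:forms}
Let $F$ be a nonnegative form of degree $N$ in $k$ variables.
\begin{enumerate}
\item The mean value $\overline F$ of $F$ on the simplex is at least $\binom{N+k-1}{N}^{-2}\|F\|$.
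\item For $\bA,\bB\in[0,\infty)^k$ and $0\le\vartheta\le\pi$,
\[
 |F(e^{\ii\vartheta}\bA+e^{-\ii\vartheta}\bB)|\le\|F\|\,(1+\sin\vartheta)^N(|\bA|+|\bB|)^N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), assume $k\ge2$ and let $\bX_0$ be a maximum point. A uniform point of the simplex can be written as $\bX_0+t(\bX_1-\bX_0)$, where $\bX_1$ is a random boundary point and $t$ is independent with density $(k-1)t^{k-2}$ on $[0,1]$. The orthonormal Jacobi polynomials $\pi_l$ for this density have their largest modulus at $0$ \cite[Theorem~7.32.1]{Szego}, and
\[
 \sum_{l=0}^N\pi_l(0)^2=\sum_{l=0}^N\frac{2l+k-1}{k-1}\binom{l+k-2}{l}^2=\binom{N+k-1}{N}^2 .
\]
By the reproducing formula, every polynomial $f$ of degree at most $N$ satisfies $|f(0)|\le\binom{N+k-1}{N}^2\,\mathbb E|f(t)|$. Apply this to $F$ on each segment and average over $\bX_1$.

For (ii), put $\alpha=|\bA|$, $\alpha'=|\bB|$ and $\sigma=\alpha e^{\ii\vartheta}+\alpha'e^{-\ii\vartheta}$. By continuity we may assume $\alpha\alpha'\sigma\ne0$. The function $f(w)=F(\bA\cos^2w/\alpha+\bB\sin^2w/\alpha')$ is a trigonometric polynomial of degree at most $2N$, bounded by $\|F\|$ on $\R$. Hence $|f(w)|\le\|F\|e^{2N|\Im w|}$. Choose $w$ with $\cos^2w=\alpha e^{\ii\vartheta}/\sigma$. Then the value in (ii) is $\sigma^Nf(w)$, and
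\[
 |\sigma|e^{2|\Im w|}=\max_\pm\bigl|\sqrt\alpha\,e^{\ii\vartheta/2}\pm\ii\sqrt{\alpha'}\,e^{-\ii\vartheta/2}\bigr|^2\le(\alpha+\alpha')(1+\sin\vartheta).\qedhere
\]
\end{proof}

\begin{lemma}[Perturbed saddle point]\label{lem:saddle}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $V>0$, and let $S,\Psi$ be real holomorphic functions on $|z|\le R$ with
\[
 S(0)=S'(0)=0,\qquad |S''-V|\le V/10,\qquad|\Psi|\le K .
\]
If $K+1\le\varepsilon_0VR^2$, then
\[
 \int_{-R/4}^{R/4}e^{S(\ii y)+\Psi(\ii y)}\dif y\ge V^{-1/2}e^{-K}.
\]
\end{lemma}

\begin{proof}
The integral is real by conjugation. After rescaling we may take $V=1$, so that $R^2\ge1/\varepsilon_0$. Put $f=S+\Psi$. For small $\varepsilon_0$, Cauchy's estimates give $|f'(0)|\le\varepsilon_0R$, $|f''-1|\le1/8$ on $|z|\le R/2$, and $|f'''|\le1/R$ on $|z|\le R/3$. Thus $f$ has a real critical point $z_0$ with $|z_0|\le2\varepsilon_0R$. Since $S\ge0$ on the real axis, $f(z_0)\ge-K$.

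Move the segment of integration to $\Re z=z_0$. There
\[
 -\tfrac9{16}y^2\le\Re f(z_0+\ii y)-f(z_0)\le-\tfrac7{16}y^2,\qquad|\Im f(z_0+\ii y)|\le|y|^3/R .
\]
So the new segment contributes at least $e^{f(z_0)}(\frac43\sqrt\pi-O(1/R))\ge2e^{-K}$. On the two horizontal segments $\Re S\le-R^2/40$. Together they contribute at most $Re^{K-R^2/40}\le e^{-K}$ in modulus.
\end{proof}

\subsection{Densities away from \texorpdfstring{$b=0$}{b=0}}

From now on $a=1$ and $c_n(b)=c_n(1,b)$. Put $\theta=b/(1-b)$. By \eqref{eq:def},
\begin{equation}\label{eq:gamma}
 c_{m-1}(b)=(1-b)^{m-1}\frac{\Gamma(m+m\theta)}{\Gamma(1+m\theta)}\qquad(m\ge1).
\end{equation}
For $b\notin(-\infty,0]$, define
\begin{equation}\label{eq:rho}
\begin{aligned}
 \rho(b)&=b^{-\theta}=\exp\Bigl(1+\int_0^1\log\bigl(y+(1-y)b\bigr)\dif y\Bigr),\\
 \gamma_m(b)&=\sqrt b\;c_{m-1}(b)\,\rho(b)^{-m}.
\end{aligned}
\end{equation}
Then $\rho(1/b)=\rho(b)/b$ and $\gamma_m(1/b)=\gamma_m(b)$. The modulus $|\rho|$ extends continuously across the negative axis. Define Binet's function $\mu$ by $\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z+\mu(z)}$. For $\theta\notin(-\infty,0]$, formula \eqref{eq:gamma} becomes
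\begin{equation}\label{eq:stirling}
 \gamma_m(b)=m^{m-1}e^{-m}\exp\bigl(\mu(m+m\theta)-\mu(m\theta)\bigr).
\end{equation}

The next formula is a form of Kanter's representation of stable laws \cite{Kanter}. The corresponding Hausdorff moment property appears in \cite{LP}. We include the short derivation.

\begin{lemma}[Mixtures of exponentials]\label{lem:kanter}
For $0<b\le1$ we have $\gamma_{n+1}(b)=\int_0^\infty X^n\omega_b(X)\dif X$, where
\[
 \omega_b(X)=\frac{\sqrt b}\pi\int_0^\pi e^{-XA_b(y)}\dif y
\]
for a function $A_b\ge1$. Moreover, $C^{-1}(1+X)^{-1/2}e^{-X}\le\omega_1(X)\le e^{-X}$.
\end{lemma}

\begin{proof}
Let $b<1$ and $d=1-b$. By \eqref{eq:egf}, $c_n/n!$ is the residue of $g(u)^{-n-1}$ at $0$. This is the only pole in the strip $|\Im u|\le\pi$. Integrate along the curve $u=v(y)+\ii y$, $|y|<\pi$, where $e^{dv}=\sin y/\sin by$. Both ends of the curve go to $\Re u=-\infty$, where $g\to\infty$. On the curve $g$ is positive and even in $y$:
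\[
 g=\frac{(\sin by)^{b/d}\sin dy}{d\,(\sin y)^{1/d}} .
\]
Hence $c_n/n!=\pi^{-1}\int_0^\pi g^{-n-1}\dif y$, which is the assertion with $A_b=\rho g$. Write $\log(y/\sin y)=\sum_{l\ge1}q_ly^{2l}$, where $q_l>0$. Then
\[
 \log A_b(y)=\sum_{l\ge1}q_l\bigl(1+b+\dots+b^{2l}-(1-b)^{2l}\bigr)y^{2l}\ge0 .
\]
The case $b=1$ follows by dominated convergence. The lower bound for $\omega_1$ follows from $A_1(y)=1+O(y^2)$.
\end{proof}

We now extend these densities to complex $b=e^\zeta$.

\begin{lemma}[Complex densities]\label{lem:binet}
For $|\arg\theta|\le2\pi/5$, the densities $\omega_b$ extend holomorphically in $b$ and still have moments $\gamma_{n+1}(b)$. They satisfy the following bounds.
\begin{enumerate}
\item There is $r_0\in(0,1)$ such that, for $0<|\zeta|\le r_0$ and $|\arg(-\zeta)|\le\pi/3$,
\[
 |\omega_b(X)|\le\omega_1(X)\exp\bigl(C\min\{1,|\zeta|^2\log(1+1/X)\}\bigr).
\]
\item For each $\eta_1>0$ there are $\delta,C>0$ with the following property. If $0<\eta\le\eta_1$, then on the disc $|\zeta+\eta|\le\delta\eta$ we have $\omega_b(X)=\omega_1(X)e^{\psi}$, where $\psi$ is a real holomorphic function of $\zeta$ and
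\[
 |\psi|\le C\min\{1,\eta^2\log(1+1/X)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\step1{Binet's formula.} Put $\beta(t)=\frac12\coth\frac t2-\frac1t$. Rotating the path in Binet's formula $\mu(z)=\int_0^\infty e^{-zt}\beta(t)\dif t/t$, we obtain from \eqref{eq:stirling}
\[
 \frac{\gamma_m(b)}{\gamma_m(1)}=\exp\int_0^\infty e^{-m\tau}\kappa_b(\tau)\dif\tau,\qquad
 \kappa_b(\tau)=\frac{\beta(\tau/(1+\theta))-\beta(\tau/\theta)}{\tau}.
\]
Set $\kappa_1=0$. In the sector $|\arg t|\le2\pi/5$ we have $|\beta'(t)|\le C/(1+|t|^2)$. Therefore
\begin{equation}\label{eq:kappa}
\begin{gathered}
 \|\kappa_b\|_\infty\le C\,|1-b|^2/|b|,\qquad\|\kappa_b\|_1\le C|\log b|,\\
 \|\kappa_b-\kappa_{b_*}\|_1\le C\Bigl(\Bigl|\log\frac\theta{\theta_*}\Bigr|+\Bigl|\log\frac{1+\theta}{1+\theta_*}\Bigr|\Bigr),
\end{gathered}
\end{equation}
where $\theta_*$ corresponds to $b_*\in(0,1)$.

\step2{Contractions.} For $\kappa\in L^1(0,\infty)$, define a bounded operator on bounded continuous functions by
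\[
 (T_\kappa\omega)(X)=\int_0^\infty\omega(e^\tau X)\kappa(\tau)\dif\tau .
\]
These operators commute, and $T_\kappa$ multiplies the $(m-1)$st moment by $\int e^{-m\tau}\kappa(\tau)\dif\tau$. Define $\omega_b=\exp(T_{\kappa_b})\omega_1$. This function has the required moments and is $O(e^{-X})$. For real $b$ it agrees with Lemma~\ref{lem:kanter}, since the moments determine such a function.

Let $0<b_*\le1$. By Lemma~\ref{lem:kanter},
\[
 \omega_{b_*}(e^{\tau_1+\dots+\tau_n}X)\le\omega_{b_*}(X)\prod_{h=1}^ne^{-(e^{\tau_h}-1)X}.
\]
We also have $\int_0^\infty e^{-(e^\tau-1)X}\dif\tau\le\log(1+1/X)$. Expanding the exponential of $T_\kappa$ with $\kappa=\kappa_b-\kappa_{b_*}$ therefore gives
\begin{equation}\label{eq:ratio}
 \Bigl|\frac{\omega_b(X)}{\omega_{b_*}(X)}-1\Bigr|
 \le\exp\min\bigl\{\|\kappa\|_1,\ \|\kappa\|_\infty\log(1+1/X)\bigr\}-1 .
\end{equation}

\step3{The two bounds.} Since $1/\theta=e^{-\zeta}-1$, the region in (i) lies in our sector when $r_0$ is small. So (i) follows from \eqref{eq:kappa} and \eqref{eq:ratio} with $b_*=1$.

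For (ii), take $b_*=e^{-\eta}$. If $\delta$ is small, the disc lies in our sector and $\|\kappa_b-\kappa_{b_*}\|_1\le1/4$ on it. Then \eqref{eq:ratio} shows that $\log(\omega_b/\omega_{b_*})$ is holomorphic and obeys the stated bound. Applying \eqref{eq:ratio} to the pair $b_*,1$ in both orders gives the same bound for $\log(\omega_{b_*}/\omega_1)$.
\end{proof}

\subsection{Densities near \texorpdfstring{$b=0$}{b=0}}

The function $\rho$ is singular at $b=0$, so we need a second representation. Let $\mathcal K$ be the Hankel contour formed by the unit circle and the two sides of $(-\infty,-1]$. For $X>0$ and $|b|<1/2$, put $d=1-b$ and
\begin{equation}\label{eq:wright}
 \nu_b(X)=\frac1{2\pi\ii}\int_{\mathcal K}\exp(w-Yw^b)\frac{\mathrm dw}w,\qquad Y=(X/d)^d .
\end{equation}
This is holomorphic in $b$, and $\nu_0(X)=e^{-X}$. For $0<\varrho<1$, write
\[
 \lambda_\varrho(X)=\log\frac{1+X}{1+\varrho X},\qquad\text{so that}\quad 0\le\lambda_\varrho(X)\le\log(1/\varrho).
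\]

\begin{lemma}[Small shape parameter]\label{lem:small}
There are $\delta_0,R_0,C>0$ such that the following hold for $0<\varrho\le\delta_0$ and $X>0$.
\begin{enumerate}
\item If $|b|=\varrho$, then $|\nu_b(X)|\le\exp\bigl(-X+X\lambda_\varrho(X)\Re b+C\varrho(1+X)\bigr)$.
\item On the region $|\log(b/\varrho)|\le R_0$,
\[
 \nu_b(X)=\exp\bigl(-X+bX\lambda_\varrho(X)+\psi\bigr),\qquad|\psi|\le C\varrho(1+X),
\]
where $\psi$ is a real holomorphic function of $b$. If $\varrho(1+X)\le\delta_0$, this holds on the whole disc $|b|\le2\varrho$.
\item If $|b|\le\delta_0$, then $|\nu_b(X)|\le Ce^{-4X/5}$ and $\int_0^\infty X^n\nu_b(X)\dif X=c_n(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|b|\le2\varrho$. Put $f_b(w)=(w^b-1)/b$, $f_0(w)=\log w$ and $q=\varrho X$. The constant $Q\ge1$ is chosen in Step 1.

\step1{The range $q\ge Q$.} Replacing $w$ by $qw/d$ in \eqref{eq:wright} and deforming the contour back to $\mathcal K$, we get
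\[
 \nu_b(X)=e^{-X\varrho^b/d}\,\frac1{2\pi\ii}\int_{\mathcal K}e^{q\Phi(w)}\frac{\mathrm dw}w,\qquad
 \Phi(w)=\frac{w-(b/\varrho)\varrho^bf_b(w)}d .
\]
Here $\varrho^b/d=1-b\log(1/\varrho)+O(\varrho)$ and $\lambda_\varrho(X)=\log(1/\varrho)+O(1)$. On $\mathcal K$ we have $\Re\Phi\le C-|w|/2$. So the integral is at most $e^{Cq}$ in modulus, which gives (i).

If $b/\varrho$ is close to $1$ and $\varrho$ is small, then $\Phi$ is a small perturbation of $w-\log w$. The real part of the latter has a unique maximum on $\mathcal K$, at the nondegenerate saddle point $w=1$. By Laplace's method, the normalized integral equals $Aq^{-1/2}e^{q\Phi(w_0)}(1+O(1/q))$ uniformly. Here the saddle point $w_0$ and the factor $A$ are real holomorphic functions of $b$, close to $1$ and $(2\pi)^{-1/2}$. For suitable $R_0\le1/2$ and $Q$, the integral thus has a real holomorphic logarithm of size $O(q)$. This gives (ii).

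\step2{The range $q\le Q$.} Now $\varrho\log^2(2+X)$ is small, so
\[
 Y=X-bX\log(1+X)+O\bigl(\varrho(1+X)\bigr)=X-bX\lambda_\varrho(X)+O\bigl(\varrho(1+X)\bigr).
\]
We have $\nu_b(X)=e^{-Y}J(bY,b)$, where
\[
 J(y,b)=\frac1{2\pi\ii}\int_{\mathcal K}e^{w-yf_b(w)}\frac{\mathrm dw}w .
\]
The function $J$ is holomorphic, with $J(0,b)=1$ and $J(y,0)=1/\Gamma(1+y)$. The argument $y=bY$ is bounded and is $O(\varrho(1+X))$. Hence $|J|\le1+C|y|$, which gives (i). In the situations of (ii), either $|y|$ is small, or $Y/X$ is close to $1$ and $\Re y>0$. For small $b$, the function $J$ then has no zeros and $\log J=O(|y|)$. This gives (ii).

\step3{Moments.} The bound in (iii) follows from (i) if $\delta_0$ is small. For real $0<b<1/2$, integrating first in $X$ gives
\[
 \int_0^\infty X^{m-1}\nu_b(X)\dif X=d^{m-1}\Gamma(m+m\theta)\,\frac1{2\pi\ii}\int_{\mathcal K}e^ww^{-m\theta-1}\dif w .
\]
This equals $c_{m-1}(b)$ by Hankel's formula and \eqref{eq:gamma}. Analytic continuation completes the proof.
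\end{proof}

\section{Bounds at complex shape parameters}\label{sec:bounds}

In this section and the next we consider a sequence of nonzero nonnegative forms $F$, of degree $N$ in $k$ variables, with $k/N\to0$. All asymptotic notation refers to this sequence, and inequalities are asserted for its sufficiently late terms. Put
\[
 \Xi=N!\,\|F\|,\qquad H=k\log(N/k),\qquad\varepsilon=\sqrt{k/N}.
\]
Thus $k=o(H)$, $H=o(\varepsilon N)$, and $(k)_N,(2k)_N=N!\,e^{O(H)}$.

Let $\mathcal M(b)$ be $\Lambda(F)$ at $a=1$, and define $E$ on $|\Im\zeta|<\pi$ by
\begin{equation}\label{eq:E}
 \mathcal M(b)=\rho(b)^{N+k}\,b^{-k/2}E(\zeta),\qquad b=e^\zeta .
\end{equation}
Since $F$ is homogeneous, $E$ is obtained from $F$ by replacing each $X_h^n$ by $\gamma_{n+1}(b)$. Hence $E$ is even and holomorphic. In the range of Lemma~\ref{lem:binet}, and at $b=1$,
\begin{equation}\label{eq:Eint}
 E(\zeta)=\int F(\bX)\prod_h\omega_b(X_h)\dif\bX .
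\end{equation}

\subsection{Negligible regions}

Define
\[
 \mathcal R=\{N/10\le|\bX|\le4N\},\qquad
 \mathcal G=\Bigl\{\sum_h\log(1+1/X_h)\le\varepsilon N\Bigr\}.
\]

\begin{lemma}\label{lem:mass}
We have $E(0)=\Xi e^{O(H)}$, and
\begin{gather}
 \int_{\mathcal R}Fe^{-|\bX|}\dif\bX\ge\Xi e^{-O(H)},\qquad
 \int_{\mathcal R^c}Fe^{-4|\bX|/5}\dif\bX\le\Xi e^{-N/2},\label{eq:radial}\\
 \int_{\mathcal G^c}F\prod_h\omega_1(X_h)\dif\bX\le e^{-\varepsilon N/3}E(0).\label{eq:bad}
\end{gather}
\end{lemma}

\begin{proof}
For a function $w\ge0$, homogeneity gives
\[
 \int F\,w(|\bX|)\dif\bX=\overline F\int_0^\infty w(s)\frac{s^{N+k-1}}{(k-1)!}\dif s .
\]
Both parts of \eqref{eq:radial} follow from this and Lemma~\ref{lem:forms}(i). For the second, note that $1+\log t-4t/5<-4/5$ outside $(1/10,4)$. On $\mathcal R$ we have $\prod_h(1+X_h)\le(1+4N/k)^k=e^{O(H)}$. So the bounds for $\omega_1$ in Lemma~\ref{lem:kanter} give $E(0)=\Xi e^{O(H)}$. Finally, the integral in \eqref{eq:bad} is at most
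\[
 e^{-\varepsilon N/2}\|F\|\int|\bX|^Ne^{-|\bX|}\prod_h(1+X_h^{-1/2})\dif\bX
 \le e^{-\varepsilon N/2}\|F\|(1+\sqrt\pi)^k(k)_N .\qedhere
\]
\end{proof}

\subsection{A bound on whole circles}

For $0<|b|\le1$, put $D(b)=\log\rho(|b|)-\log|\rho(b)|$. On the half-strip $\theta=-u+\ii v$, $0\le u\le1$, $v\ge0$, put
\[
 W=\pi u(1-u)e^{-\sqrt8\,v}.
\]
This function is superharmonic, because $8u(1-u)\le2$. The next lemma is the numerical inequality on which the method depends.

\begin{lemma}\label{lem:gap}
Let $b=\varrho e^{\ii\phi}$ with $0<\varrho\le1$ and $0<\phi\le\pi$. Then $D(b)\ge\frac13\varrho\sin^2(\phi/2)$. If $\Re\theta<0$, then also $W\le0.99\,D(b)$.
\end{lemma}

\begin{proof}
Put $t=(1-\varrho)/(1+\varrho)$ and $q=\cot(\phi/2)$. In the integral \eqref{eq:rho}, substitute $y=y(z)=(1-t)(1+z)/(2-2tz)$ with $-1\le z\le1$. Then
\[
 \frac{|y+(1-y)b|^2}{(y+(1-y)\varrho)^2}=\frac{z^2+q^2}{1+q^2},\qquad
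 y(z)-y(-z)=\frac{(1-t^2)z}{1-t^2z^2}.
\]
Integration by parts gives
\begin{equation}\label{eq:D}
 D(b)=(1-t^2)\int_0^1\frac{z^2\dif z}{(z^2+q^2)(1-t^2z^2)} .
\end{equation}
The first assertion follows, since $1-t^2\ge\varrho$.

Let $I(q)=\int_0^1z^2(z^2+q^2)^{-1}\dif z$. We show that $I(q)\ge\frac45e^{-\sqrt2q}$. For $q\le1/4$, use $I(q)\ge1-\pi q/2$, check the two endpoints, and use convexity of the exponential. For $q\ge1/4$, the Cauchy--Schwarz inequality for $\int_0^1z^{3/2}\dif z$ gives $I(q)\ge16/(25(1+2q^2))$. The function $e^{\sqrt2q}/(1+2q^2)$ is nondecreasing and exceeds $5/4$ at $q=1/4$. This proves the bound.

Both $z^2/(z^2+q^2)$ and $1/(1-t^2z^2)$ are nondecreasing in $z$. Applying the inequalities of Chebyshev and Jensen to \eqref{eq:D}, we obtain
\begin{equation}\label{eq:Dlow}
 D(b)\ge\tfrac45(1-t^2)\,e^{-\sqrt2q+t^2/3}.
\end{equation}

On the other hand, $1+2\theta=(1+b)/(1-b)$ yields
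\[
 4u(1-u)=\frac{(1-t^2)(1-t^2q^4)}{(1+t^2q^2)^2},\qquad
 2v=q-\frac{t^2q(1+q^2)}{1+t^2q^2}.
\]
Using $1-z\le e^{-z}$ and $\log(1+z)\ge z/(1+z)$, we get
\[
 W\le\frac\pi4(1-t^2)\exp\Bigl(-\sqrt2q+\frac{t^2\,(\sqrt2q(1+q^2)-2q^2-q^4)}{1+t^2q^2}\Bigr).
\]
With $z=\sqrt2q$, we have the identity
\[
 \tfrac13-\bigl(\sqrt2q(1+q^2)-2q^2-q^4\bigr)=\tfrac14z^2(z-1)^2+\tfrac34\bigl(z-\tfrac23\bigr)^2\ge0 .
\]
Comparison with \eqref{eq:Dlow} now gives $W\le\frac{5\pi}{16}D(b)$, and $5\pi/16<0.99$.
\end{proof}

\begin{proposition}\label{prop:global}
Fix $\eta_1>0$. Uniformly for $-\eta_1\le\Re\zeta\le0$ and $|\Im\zeta|<\pi$,
\[
 \log|E(\zeta)/E(0)|\le O(H)+0.99\,ND(b).
\]
\end{proposition}

\begin{proof}
Put $U=\log|\mathcal M(b)|-N\log|\rho(b)|-\log\Xi$. This function is invariant under $b\mapsto\bar b$ and $b\mapsto1/b$. By \eqref{eq:E} and Lemma~\ref{lem:mass}, it suffices to prove the stated bound for $U$.

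\step1{The half-plane $\Re\theta\ge0$.} Stieltjes's integral for $\mu$ shows that $|\mu(z)|\le C/\operatorname{dist}(z,(-\infty,0])$. Moreover, $e^{-\mu}$ is bounded on the whole slit plane. Near $0$ this follows from the definition, and in the left half-plane from the reflection formula.

For complex $m$ with $\Re m\ge1/2$, the points $m$ and $m(1+\theta)$ have distance at least $1/2$ from $(-\infty,0]$. By \eqref{eq:stirling}, the function $\gamma_m/\Gamma(m+1)$ is therefore holomorphic in this half-plane and is $O(|m|^{-3/2})$, uniformly in $\theta$. Laplace inversion gives
\[
 \gamma_{n+1}(b)=\int_0^\infty\!\!\int_0^\infty(e^{-\tau}Z)^n\,Ze^{-Z}\,e^{-\tau}f(\tau)\dif Z\dif\tau,\qquad|f(\tau)|\le Ce^{\tau/2}.
\]
Since $F(\bX)\le\|F\||\bX|^N$, we obtain $|E|\le C^k\|F\|(2k)_N$. Here $|b|<1$ and $|\rho|\le e$, so
\begin{equation}\label{eq:side}
 U\le O(H)+\tfrac k2\log(1/|b|)\qquad(\Re\theta\ge0).
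\end{equation}

\step2{The segment $\theta=-u$, $0<u\le1/2$.} Applying the reflection formula and the beta integral to \eqref{eq:gamma}, we find
\[
 c_n(b)=n!\,\Im\int_0^1\bigl(e^{\ii\pi u}\xi(y)\bigr)^n\,\frac{e^{\ii\pi u}\dif y}{\pi y^{1-u}(1-y)^u},\qquad
 \xi(y)=\frac{y^u(1-y)^{1-u}}{1-u}.
\]
The maximum of $\xi$ is $|b|^u=|\rho(b)|$. So $c_n/n!$ is the $n$th moment of a complex measure on the two segments $e^{\pm\ii\pi u}[0,|\rho|]$, with total variation at most $1/\sin\pi u$. Writing $n!=\int_0^\infty Z^ne^{-Z}\dif Z$ and using Lemma~\ref{lem:forms}(ii), we get
\[
 |\mathcal M(b)|\le(\sin\pi u)^{-k}\,\|F\|\,(k)_N\,|\rho|^N(1+\sin\pi u)^N .
\]
We have $\log(1+\sin\pi u)\le\pi u(1-u)$. Indeed, both sides vanish at $0$, and $\tan(\pi/4-\pi u/2)\le1-2u$ by convexity. Hence
\begin{equation}\label{eq:bottom}
 U\le O(H)+NW+k\log(1/\sin\pi u).
\end{equation}

\step3{The maximum principle.} On the half-strip $-1<\Re\theta<0$, $\Im\theta>0$, consider
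\[
 U-NW+k\log\Bigl|\frac{\theta(\theta+1)}{(\theta+\ii)(\theta+1+\ii)}\Bigr| .
\]
This function is subharmonic and bounded above. By \eqref{eq:side}, \eqref{eq:bottom} and the symmetry $b\mapsto1/\bar b$, it is at most $O(H)$ on the boundary away from the two corners. The Phragm\'en--Lindel\"of principle gives the same bound inside. For $e^{-\eta_1}\le|b|\le1$, the last term is $O(k)$. Lemma~\ref{lem:gap} and \eqref{eq:side} now finish the proof.
\end{proof}

\subsection{A sharper bound near \texorpdfstring{$b=1$}{b=1}}

The error $O(H)$ is too large for the central coefficients. We replace it by an error that vanishes to second order at $\zeta=0$.

\begin{proposition}\label{prop:sharp}
Uniformly for $|\zeta|\le r_0$,
\begin{equation}\label{eq:near}
 \log|E(\zeta)/E(0)|\le o(1)+o(N)|\zeta|^2+CN|\Im\zeta|^3 .
\end{equation}
For fixed $\eta_1$, uniformly for $-\eta_1\le\Re\zeta\le0$ and $|\Im\zeta|<\pi$,
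\begin{equation}\label{eq:all}
 \log|E(\zeta)/E(0)|\le o(1)+o(N)|\zeta|^2+0.99\,ND(b).
\end{equation}
\end{proposition}

\begin{proof}
Let $|\arg(-\zeta)|\le\pi/3$. Split \eqref{eq:Eint} over $\mathcal G$ and $\mathcal G^c$. Lemma~\ref{lem:binet}(i) and \eqref{eq:bad} give
\[
 |E(\zeta)/E(0)|\le e^{C\varepsilon N|\zeta|^2}+e^{Ck-\varepsilon N/3}\le(1+o(1))e^{C\varepsilon N|\zeta|^2}.
\]
By evenness, this also holds for $|\arg\zeta|\le\pi/3$.

It remains to treat the sector $|\arg\zeta-\pi/2|\le\pi/6$, $|\zeta|\le r_0$, and its negative. In this sector $\Re(-\zeta^2)\ge|\zeta|^2/2$. So the subharmonic function
\[
 \log|E(\zeta)/E(0)|-2C\varepsilon N\Re(-\zeta^2)
\]
is at most $o(1)$ on the two sides. On the arc it is at most $O(N)$, by Proposition~\ref{prop:global} and evenness. The sector has angle $\pi/3$, so the arc has harmonic measure $O(|\zeta|^3)=O(|\Im\zeta|^3)$. This proves \eqref{eq:near}.

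By Lemma~\ref{lem:gap}, $D(b)\ge|\Im\zeta|^2/C$. Hence \eqref{eq:near} implies \eqref{eq:all} on a fixed small disc around $0$. Outside that disc, \eqref{eq:all} follows from Proposition~\ref{prop:global}, because $H=o(N)$.
\end{proof}

\section{Proof of the positivity theorem for forms}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Suppose that no constant $C_0$ works. Then there is a sequence of forms as in Section~\ref{sec:bounds}, together with indices $j$, such that $[b^j]\mathcal M(b)\le0$. Since $\Lambda(F)$ is symmetric in $a,b$, we may assume $j\le N/2$. After passing to a subsequence, $j/N$ converges. The two claims below give a contradiction.

\begin{claim}
If $j/N\to0$, then $[b^j]\mathcal M(b)>0$ eventually.
\end{claim}

\begin{proof}
We may assume that $j$ is constant or tends to infinity. By Lemma~\ref{lem:small}(iii),
\[
 [b^j]\mathcal M(b)=\int F(\bX)\,\Pi_j(\bX)\dif\bX,\qquad\Pi_j(\bX)=[b^j]\prod_h\nu_b(X_h),
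\]
and $|\Pi_j|\le C^k\delta_0^{-j}e^{-4|\bX|/5}$. By \eqref{eq:radial}, the region $\mathcal R^c$ contributes at most $\Xi e^{-N/2+o(N)}$ in modulus. By \eqref{eq:radial} again, it is enough to show that
\begin{equation}\label{eq:goal}
 \Pi_j(\bX)\ge e^{-|\bX|}\qquad(\bX\in\mathcal R).
\end{equation}
This is an equality for $j=0$, so let $j\ge1$.

\step1{Choice of the radius.} Put $B(\varrho)=\sum_hX_h\lambda_\varrho(X_h)$. The coordinates with $X_h\ge N/(20k)$ have sum at least $N/20$. Also $\lambda_\varrho(X)\ge\log(\frac12\min\{X,1/\varrho\})$. Hence $B(\varrho)/N\to\infty$, uniformly for $\bX\in\mathcal R$ and $\varrho\le j/N$. By continuity, there is $\varrho=\varrho(\bX)<j/N$ with $\varrho B(\varrho)=j$. Then $\varrho N=o(j)$.

Write $b=\varrho e^z$. By Lemma~\ref{lem:small}, there is $K=O(\varrho N)=o(j)$ such that
\[
 \prod_h\nu_b(X_h)=\exp\bigl(-|\bX|+je^z+\Psi(z)\bigr),\qquad|\Psi|\le K\qquad(|z|\le R_0),
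\]
with $\Psi$ real holomorphic. For $z=\ii\phi$ with any real $\phi$, the modulus of the product is at most $\exp(-|\bX|+j\cos\phi+K)$.

\step2{Cauchy's formula.} Suppose $j\to\infty$. Apply Lemma~\ref{lem:saddle} with $S(z)=j(e^z-1-z)$, $V=j$ and $R=\min\{R_0,1/20\}$. Cauchy's formula on $|b|=\varrho$ gives
\[
 \Pi_j\ge\frac{e^{-|\bX|}\varrho^{-j}e^j}{2\pi}\Bigl(j^{-1/2}e^{-K}-2\pi e^{K-j(1-\cos(R/4))}\Bigr)=e^{-|\bX|}\varrho^{-j}e^{j-o(j)}.
\]
If $j$ is constant, then $\varrho N\to0$, and Lemma~\ref{lem:small}(ii) holds on the whole circle. Thus $\Pi_j=e^{-|\bX|}\varrho^{-j}(j^j/j!+o(1))$. Since $\varrho\to0$, both cases give \eqref{eq:goal}.
\end{proof}

\begin{claim}
If $\lim j/N>0$, then $[b^j]\mathcal M(b)>0$ eventually.
\end{claim}

\begin{proof}
\step1{Normalization.} Put $L(\zeta)=\log\rho(e^\zeta)$. By \eqref{eq:rho}, $L''>0$ on $\R$, and $L'$ increases from $0$ to $1/2$ on $(-\infty,0]$. Define $\eta\ge0$ by $(N+k)L'(-\eta)=j+k/2$. The numbers $\eta$ are bounded, say by $\eta_1$. Put
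\[
 S(z)=(N+k)\bigl(L(z-\eta)-L(-\eta)-L'(-\eta)z\bigr),\qquad V=S''(0)\asymp N .
\]
By \eqref{eq:E} and Cauchy's formula, $[b^j]\mathcal M(b)$ is a positive multiple of
\[
 \mathcal I=\frac1{E(0)}\int_{-\pi}^\pi e^{S(\ii\phi)}E(-\eta+\ii\phi)\dif\phi .
\]
We have $|e^{S(\ii\phi)}|=e^{-(N+k)D(b)}$ at $b=e^{-\eta+\ii\phi}$. Lemma~\ref{lem:gap} and \eqref{eq:all} give
\begin{equation}\label{eq:dom}
 \bigl|e^{S(\ii\phi)}E(-\eta+\ii\phi)/E(0)\bigr|\le2\exp\bigl(o(N)\eta^2-N\phi^2/C\bigr).
\end{equation}
We may assume that $N\eta^2$ is bounded or tends to infinity.

\step2{Bounded $N\eta^2$.} By \eqref{eq:near}, the functions $z\mapsto E(z/\sqrt V)/E(0)$ have modulus at most $1+o(1)$ on each fixed disc. They equal $1$ at the origin. By Montel's theorem and the maximum principle, they converge to $1$ locally uniformly. Substitute $\phi=y/\sqrt V$. Dominated convergence, justified by \eqref{eq:dom}, gives
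\[
 \sqrt V\,\mathcal I\longrightarrow\int_\R e^{-y^2/2}\dif y>0 .
\]

\step3{The case $N\eta^2\to\infty$.} Take $R=\delta\eta$, with $\delta$ as in Lemma~\ref{lem:binet}(ii) and so small that $R\le1$ and $|S''-V|\le V/10$ on $|z|\le R$. For $b=e^{-\eta+z}$ in this disc,
\[
 \prod_h\omega_b(X_h)=e^{\Psi(z)}\prod_h\omega_1(X_h),
\]
where $\Psi$ is real holomorphic and depends on $\bX$. We have $|\Psi|\le Ck$ for all $\bX$. For $\bX\in\mathcal G$ we have
\[
 |\Psi|\le K:=C\min\{k,\varepsilon N\eta^2\}=o(VR^2).
\]

On the arc $|\phi|\le R/4$, insert \eqref{eq:Eint} and integrate first in $\phi$. For each $\bX\in\mathcal G$, Lemma~\ref{lem:saddle} bounds the inner integral below by $V^{-1/2}e^{-K}$. Since $F\ge0$, it follows from \eqref{eq:bad} that $\mathcal G$ contributes at least $\frac12V^{-1/2}e^{-K}$ to $\mathcal I$.

On the same arc, $\mathcal G^c$ contributes at most $CV^{-1/2}e^{Ck-\varepsilon N/3}$ in modulus. This is $o(V^{-1/2}e^{-K})$, because $K\le Ck=o(\varepsilon N)$. By \eqref{eq:dom}, the arcs $|\phi|\ge R/4$ contribute at most $CV^{-1/2}e^{-N\eta^2/C}$ in modulus. This is also $o(V^{-1/2}e^{-K})$, because $K=o(N\eta^2)$. Hence $\mathcal I>0$.
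\end{proof}

The two claims cover all cases, and the theorem follows.
\end{proof}

\section{Some final remarks}\label{sec:remarks}

Theorem~\ref{thm:forms} is false without a bound on the number of variables. Consider the nonnegative quartic form
\[
 F_k=k^{-4}\Bigl(4k\sum_{h=1}^kX_h^2-9|\bX|^2\Bigr)^2 .
\]
As $k\to\infty$, the polynomial $\Lambda(F_k)$ converges coefficientwise to $(4c_2-9c_1^2)^2=(a-b)^4$, which has negative coefficients. Thus the remaining coefficients in Conjecture~\ref{conj}(i) cannot be reached by simply dropping the hypothesis $N\ge C_0k$. For them one must use more about the forms in Section~\ref{sec:deduce} than their nonnegativity.

Our proof is by contradiction and gives no numerical value of $C_0$. An explicit value would turn Conjecture~\ref{conj}(ii) into the verification of a known finite list of minors, namely those with $r(r-1)\le N<C_0r$. We do not address Sokal's conjecture on the coefficient triangle of $P_n$ \cite[Conjecture~6.1(a)]{Sokal}.

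The deduction in Section~\ref{sec:deduce} uses nothing about $c_n$ beyond Theorem~\ref{thm:forms}. Any sequence of homogeneous polynomials with the same property admits the same joint lifting. It would be interesting to know whether the method extends to Sokal's conjecture for the Graham--Knuth--Patashnik recurrence, for which Salas \cite{Salas} has proved positivity of order two.

\end{document}
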